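# A topological invariant for quantized dissipative pumping in a mechanical Thouless pump

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a modulated chain of damped pendulums, kink solitons advance by an integer number of unit cells per period, even far from the adiabatic limit. With a potential gradient this integer differs from the Chern number of the linear system, and no invariant has been identified for it. Here we find the invariant and prove exact quantization in the infinite Frenkel-Kontorova chain, for any nonzero friction and sufficiently stiff springs. The displacement is the gap label of a Dirac operator in which time acts as position and the gradient acts as energy. The proof allows strong modulation, abrupt switching and disorder, and the accumulated error stays below one unit cell for all times. For the experimental three-site sequence, we obtain the phase diagram in closed form at every fan strength. All plateaux $3m+1$ (forward) and $3m-1$ (reverse) occur, and no others survive in the stiff limit.

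## I. Introduction

The charge transported by a slowly modulated band insulator is fixed by a Chern number [1]. The same integer governs the adiabatic motion of bright solitons [2–4] and has recently been found to describe dark solitons and domain walls [5,6]. Loss and gain extend the possibilities, as shown for fast linear pumps [7], resonator arrays [8] and dissipative solitons [9].

Jürgensen and Rechtsman observed a different type of pumping in a pendulum chain driven by abruptly switched fans [10]. With a potential gradient, their kink moved by $+1$ cell per period for the forward sequence and by $+2$ cells for the reverse sequence. Their simulations showed further plateaux at $1+3m$ and $2+3m$. They explained these qualitatively through a variational energy landscape and noted that no topological invariant is known. For a *single* overdamped phase obeying Adler's equation [11], integer locking is well understood [12,13]. Its relation to spectral gaps is also known [14,15], and analogies with Thouless pumping have been drawn [16]. These results do not apply directly to an infinite chain with inertia, whose kink changes shape and radiates at every switch.

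Here, we prove that the kink position in the full chain is bounded for all times by the solutions of two nearby Adler equations. This yields an integer invariant, a selection rule, an explicit disorder tolerance and a closed-form phase diagram. The main difficulty is that the pumping force is exponentially small in the kink width, while the radiation is of order one. The variational estimate of this force misses a factor of order one, a Stokes constant of the type known from separatrix splitting and lattice pinning [17–19]. We determine this constant for arbitrary modulation strength and prove that it is nonzero for the experimental sequence.

## II. Description of the model

We consider the model of Ref. [10] on the infinite chain,

$$
\ddot\phi_n=-D_n(t)\sin\phi_n+K\Delta\phi_n-\alpha\dot\phi_n-\beta F_n(t)|\sin\phi_n|+g_n(t,\phi_n),\tag{1}
$$

where $\Delta\phi_n=\phi_{n+1}+\phi_{n-1}-2\phi_n$ and $\alpha>0$ is the friction. The $\beta$ term is the torque of the displaced fans, with the sign chosen so that $\beta>0$ pushes a kink to the right. The last term describes disorder. It is measurable in $t$, uniformly Lipschitz in $\phi_n$, and obeys $|g_n|\le g_0|\sin\phi_n|$. This includes arbitrary static or time-dependent errors in $D_n$ of size at most $g_0$.

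A *pumping sequence* consists of coefficients $D_n,F_n$ that have period $q\ge2$ in $n$ and are piecewise $C^1$ functions of $t/T$ with period one. We assume that the cell averages $\bar D,\bar F$ have positive lower bounds, and that each jump changes $\bar D$ by a factor between $1/25$ and $25$.

The *fan sequence* of Ref. [10] has $q=3$ and $D_n=1-F_n$. Here $F_n=\delta\in(0,1]$ where a fan is on, and $F_n=0$ elsewhere. In six equal steps, the forward sequence activates the sites $\{0\},\{0,1\},\{1\},\{1,2\},\{2\},\{2,0\}$ modulo 3.

Let $Q(x)=4\arctan e^x$ and $k=2\pi/q$, and let $\ell(t)=\sqrt{K/\bar D}$ be the kink width. For a kink centered at site $X$, we compare $\theta=kX$ with solutions of

$$
\dot\theta=f(t)+\operatorname{Im}\!\left[M(t)e^{-i\theta}\right],\tag{2}
$$

$$
f=\frac{k\ell\bar F}{2\alpha}\,\beta,\qquad M=-A\,\Theta,\qquad A=\frac{\pi k^3K\ell}{\alpha}\,e^{-\pi k\ell/2}.\tag{3}
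$$

The Stokes constant $\Theta$ is defined in Eqs. (B1)–(B2). It depends only on the pattern $d_n=D_n/\bar D$. We denote the rotation number of Eq. (2) by $\nu[f]=\lim_{N\to\infty}\theta(NT)/2\pi N$. To measure distances, we set $\epsilon=K^{-1/2}$ and use $\langle u,v\rangle=\epsilon\sum_nu_nv_n$ and $\|u\|_s=\|(1-K\Delta)^{s/2}u\|$.

First, we show that Eq. (2) controls the full chain for all times.

**Theorem 1.** *Fix a pumping sequence and $\alpha>0$. There are $r_0,C>0$ such that, for every $\eta>0$, the following holds for all $K\ge K_0(\eta)$. Let $T\ge K$ and $|\beta|+g_0\le1/K$, and suppose that for some $X_0$*

$$
\|\phi(0)-Q((n-X_0)/\ell(0^+))\|_1+\|\dot\phi(0)\|\le r_0 .
$$

*Then for every $N\ge1$ there is a position $X_N$ with $\sup_n|\phi_n(NT)-Q((n-X_N)/\ell(0^-))|\le C/K$, and*

$$
(N-1)\,\nu[f_-]-1<\frac{X_N-X_1}{q}<(N-1)\,\nu[f_+]+1,\tag{4}
$$

*where*

$$
f_\pm=f\pm\frac{k\ell}{2\alpha}g_0\pm\eta B,\qquad B=\sqrt K\,(|\beta|+g_0)+A+\frac1T .
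$$

The proof occupies Appendices A, B, D and E. It does not require the pendulums to be overdamped. Whenever $\nu[f_-]=\nu[f_+]$, the mean displacement per period equals this number exactly, with no correction at finite $K$.

Second, we identify the invariant. The substitution $e^{i\theta}=\psi_1/\psi_2$ relates Eq. (2) to the periodic Dirac problem

$$
\left[-2i\sigma_z\frac{d}{dt}+\begin{pmatrix}0&iM\\-iM^*&0\end{pmatrix}\right]\psi=\beta\,\frac{k\ell\bar F}{2\alpha}\,\psi .\tag{5}
$$

This problem is self-adjoint with a positive weight, and $\beta$ is its eigenvalue. In a spectral gap, the rotation number is the winding number of the decaying Floquet solution,

$$
\nu=\frac1{2\pi i}\int_0^Tdt\,\partial_t\ln\frac{\psi_1}{\psi_2}\in\mathbb Z,\tag{6}
$$

which is the gap label in the sense of Johnson and Moser [14]. Theorem 1 therefore has the following consequence.

*If the gap stays open as $f$ is deformed from $f_-$ to $f_+$, the chain pumps on average exactly $\nu$ cells per period, and the accumulated error is less than one cell.*

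Up to the margin $\eta$, disorder acts at worst like a shift of $\beta$ by $\pm g_0/\min\bar F$. The distance to the gap edge thus gives a guaranteed tolerance, regardless of the number of defects.

Appendix F gives two further properties. The difference of two labels is the Chern number of the Dirac bands between them. Moreover, if the sequence shifts by $p$ sites after a time $T/q$, every open gap obeys

$$
\nu\equiv p\pmod q.\tag{7}
$$

Third, we solve the fan sequence. Let $f_j$ and $M_j$ be the values of $f$ and $|M|$ when $j=1,2$ fans per cell are on. Appendix C shows that $M_j>0$ for every $\delta\in(0,1]$. With $\Omega_j=(f_j^2-M_j^2)^{1/2}$, which may be imaginary, define

$$
\mathcal Z_j=\cos\frac{\Omega_jT}{12}+i\frac{f_j}{\Omega_j}\sin\frac{\Omega_jT}{12},\qquad \mathcal S_j=\frac{M_j}{\Omega_j}\sin\frac{\Omega_jT}{12},
$$

$$
\mathcal T_\pm=\operatorname{Re}\!\left(e^{\mp i\pi/3}\mathcal Z_1\mathcal Z_2\right)+\mathcal S_1\mathcal S_2 .\tag{8}
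$$

Upper and lower signs refer to forward and reverse pumping. The gaps are given by $|\mathcal T_\pm|>1$, and elsewhere $\cos[\pi(\nu\mp1)/3]=\mathcal T_\pm$. Friction and period enter only through $T/\alpha$.

The kink is wider when two fans are on, so $M_2/M_1\to0$ as $K\to\infty$. We therefore use the scaled gradient $\tilde\beta=f_1/M_1$ and the scaled period $\tau=M_1T/12$, which determine $\mathcal Z_1$ and $\mathcal S_1$. We also set

$$
\gamma=2\sqrt{\frac{3-\delta}{3-2\delta}}\;\tilde\beta\tau+\arg\mathcal Z_1,
$$

with the argument continued from zero at $\tau=0$.

**Theorem 2.** *Take the fan sequence with any $\delta\in(0,1]$, any $\alpha>0$, $g_0=0$ and initial data as in Theorem 1.*

*(a) For every $m\in\mathbb Z$, the region*

$$
\left|\gamma\mp\frac\pi3-m\pi\right|<\arctan|\mathcal S_1|\tag{9}
$$

*of the half-plane $\{(\tilde\beta,\tau):\tau>0\}$ is open and nonempty. On each of its compact subsets, for all sufficiently large $K$, the mean displacement is exactly $3m\pm1$ cells per period.*

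*(b) As $K\to\infty$, the upper and lower mean displacements converge locally uniformly to a continuous function of $(\tilde\beta,\tau)$. This function increases strictly with $\tilde\beta$ outside the regions (9). Hence any other plateau has vanishing width in the limit.*

This proves the rules $1+3m$ and $2+3m$ for stiff chains and locates the plateau boundaries. The pair $(+1,+2)$ observed in Ref. [10] occurs, for example, when $\gamma=\pi/2$ and $|\mathcal S_1|>1/\sqrt3$. Without a gradient, the limiting displacement is

$$
\nu=\pm\begin{cases}1-\dfrac3\pi\arccos\left(\tfrac12\cosh\tau\right),&\cosh\tau<2,\\[4pt]1,&\cosh\tau\ge2.\end{cases}\tag{10}
$$

Quantization thus sets in sharply at $T_c=12\ln(2+\sqrt3)/M_1$. This period is comparable to the relaxation time $1/M_1$ of the kink, so the plateaux lie in the non-adiabatic regime.

## III. Summary & Outlook

We have shown that dissipative kink pumping in a stiff Frenkel-Kontorova chain is exactly quantized by the gap label of a Dirac operator in time. The result covers continuous and abrupt on-site modulation of order-one strength, any fixed nonzero friction, and disorder on the scale of the gap. For the fan sequence it determines which plateaux persist and where they lie.

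Our threshold $K_0$ is not explicit, so the theorems do not certify the value $K\approx1.4$ of the existing experiment. For large $K$, the plateau widths in $\beta$, the disorder tolerance and $1/T_c$ are all exponentially small in the kink width, as is the pumping force. At moderate $K$, higher harmonics of this force may open narrow additional plateaux, including fractional ones. We leave this question open.

## Appendix A: Approximate static kinks

Throughout the appendices,

$$
\mu=\sqrt{\bar D},\qquad h=\mu\epsilon=1/\ell,\qquad a=\pi\ell/2,\qquad Q_\mu(x)=Q(\mu x).
$$

Constants $c,C>0$ depend only on the sequence and on $\alpha$. The symbol $o(1)$ refers to $K\to\infty$.

The Pöschl-Teller operator $-\partial_x^2+\mu^2\cos Q_\mu$ has spectrum $\{0\}\cup[\mu^2,\infty)$, and its kernel is spanned by $Q_\mu'$. Sample $Q_\mu$ at $x=\epsilon n-y$ and set $L_0=-K\Delta+D\cos Q_\mu$. The quadratic form of $L_0$ differs by $O(\epsilon)\|u\|_1^2$ from the continuum form of the piecewise linear interpolant of $u$. Here the zero-mean coefficient $D_n-\mu^2$ is handled by summation by parts. Hence

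$$
\langle L_0u,u\rangle\ge c\|u\|_1^2-C\langle Q_\mu',u\rangle^2,\qquad \langle L_0u,u\rangle\ge-C\epsilon\|u\|_1^2.\tag{A1}
$$

We describe all kink positions at once by functions of $z\in\mathbb R$ and $n\in\mathbb Z_q$, written as

$$
\varphi(z,n)=\sum_{j\in\mathbb Z_q}e^{ikjn}\int\hat\varphi_j(\xi)e^{i\xi z}d\xi .
$$

The operator $\Delta$ shifts $z$ and $n$ together. It multiplies $\hat\varphi_j$ by $-\Gamma(\xi+kj)$, where $\Gamma(\xi)=4\sin^2(\xi/2)$. Let $P$ project onto the band

$$
|\xi|\le\Lambda=k/2+\sqrt\epsilon .
$$

On this band, $\xi^2/2\le\Gamma(\xi)\le\xi^2$, and $\Gamma(\xi+kj)\ge c$ for $j\ne0$. The cutoff removes the resonance at $\xi=k$ but leaves a residual whose square is negligible. Put $\varphi_0=Q(hz)$.

**Lemma A.** *For large $K$ there is a real function $\varphi=P\varphi_0+u$, with $u=Pu$, such that*

$$
\Delta\varphi=P(h^2d\sin\varphi).\tag{A2}
$$

*As functions of $x=\epsilon z$, both $u$ and its first derivatives with respect to the $D_n$ are $O(\epsilon^2)$ in $H^4$.*

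*Proof.* Split $u=u_0+u_\perp$ into its cell average and the remainder, and impose $\int u_0Q_\mu'dx=0$. Introducing a multiplier $\lambda$, we solve

$$
u_\perp=\epsilon^2\Delta^{-1}P(D\sin\varphi)_\perp,
$$

$$
P(-K\Delta+\mu^2\cos Q_\mu)u_0=P\left[K\Delta Q_\mu-\overline{D\sin\varphi}+\mu^2\cos Q_\mu\,u_0\right]+\lambda PQ_\mu'.
$$

Averaging (A1) over $y$, for constant $D$, shows that the operator on the left is uniformly coercive in $H^1$ under the constraint. Its constrained inverse is then uniformly bounded on $H^4$, because $1-K\Delta$ is comparable to $1-\partial_x^2$ on the band.

The first equation determines $u_\perp=O(\epsilon^2)$ by contraction, with Lipschitz constant $O(\epsilon^2)$ in $u_0$. The square bracket is then $O(\epsilon^2+\|u_0\|_{H^4}^2)$, since $(1-P)Q_\mu$ is exponentially small. The second equation is therefore a contraction on a ball of radius $C\epsilon^2$. Differentiating these fixed-point equations gives the bound on the $D$ derivatives.

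Finally, pair $K\Delta\varphi-P(D\sin\varphi)=-\lambda PQ_\mu'$ with the band-limited function $\partial_x\varphi$, integrating over $x$ and summing over $n$. The left side gives zero by translation invariance, so $\lambda=0$. ∎

We define the kink at $y=\epsilon X$ by $\Phi_n(y)=\varphi(n-X,n)$. Its residual and its energy are

$$
R=K\Delta\Phi-D\sin\Phi,\qquad E(X)=\sum_n\left[\tfrac12(\Phi_{n+1}-\Phi_n)^2+h^2d_n(1-\cos\Phi_n)\right].
$$

Primes on $\Phi$ and $R$ denote $\partial_y$, so that $\langle\Phi',R\rangle=-K\,dE/dX$. Sampling costs one Sobolev derivative. Hence $\Phi-Q_\mu(\epsilon n-y)$ and its first two $y$ derivatives are $O(\epsilon^2)$, both in $\|\cdot\|$ and uniformly in $n$.

## Appendix B: Calculation of the effective potential

Let $\hat d_j=q^{-1}\sum_nd_ne^{-ikjn}$. Let $\exp_*v=\delta_0+v+v*v/2!+\cdots$, where the convolution acts on both $\xi$ and $j$ and $\delta_0$ is its unit. We seek functions $v_j(\xi)=O(\xi)$, supported in $[0,k/2]$, that satisfy on this interval

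$$
\Gamma(\xi+kj)\,v_j=w_j-2\delta_{j0}\frac{\Gamma(\xi)}{\xi},\qquad
w_j(\xi)=2\sum_l\hat d_l\int(\xi-\xi')_+(\exp_*v)_{j-l}(\xi')\,d\xi' .\tag{B1}
$$

This is a multicomponent analogue of the Borel-plane equation for the standard map [20,21]. We define

$$
\Theta=\frac{w_{-1}(k)}{2k}-\frac1k\int_0^{k/2}\frac{\Gamma(k-\xi)}{k-\xi}\,v_{-1}(\xi)\,d\xi.\tag{B2}
$$

Setting $v=0$ would give $\hat d_{-1}$, which is the prediction of the continuum ansatz.

**Lemma B.** *Equation (B1) has a unique solution, and $\Theta$ is continuous in $d$. Uniformly in $X$ and along the sequence,*

$$
\|R\|+\|R'\|\le\rho:=C\epsilon^{-3}e^{-a\Lambda},\qquad
\frac{dE}{dX}=8\pi k^2e^{-ak}\left[\operatorname{Im}(\Theta e^{-ikX})+o(1)\right].\tag{B3}
$$

*Proof.* Write $U=\varphi-\varphi_0$, $\mathsf s=h^2\sin\varphi_0=\varphi_0''$ and $\mathsf c=h^2(1-\cos\varphi_0)$. Then

$$
\widehat{\varphi_0'}=\operatorname{sech}a\xi,\qquad\hat{\mathsf s}=i\xi\operatorname{sech}a\xi,\qquad\hat{\mathsf c}=\xi/\sinh a\xi,
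$$

$$
\begin{aligned}
h^2\sin\varphi&=\mathsf s\cos U-\mathsf c\sin U+h^2\sin U,\\
h^2(1-\cos\varphi)&=\mathsf c\cos U+\mathsf s\sin U+h^2(1-\cos U).
\end{aligned}\tag{B4}
$$

*Step 1: a weighted $L^1$ bound.* For $0\le b<a$ we use the submultiplicative norm $|u|_b=\sum_j\int|\hat u_j|e^{b\xi}d\xi$. Set $S(b)=h/\cos hb$, so that $1\le(a-b)S\le\pi/2$. The explicit transforms give

$$
|\mathsf c|_b=2S^2,\qquad|\mathsf s|_b\le4S^2,\qquad|\varphi_0''-\Delta\varphi_0|_b+|(1-P)\varphi_0|_b\le CS^4 .
$$

Suppose that $|U|_b\le1$ and $S\le1$. Equations (A2) and (B4) give $|u_\perp|_b\le CS^2$. For $Y(b)=|u_0|_b$, they give

$$
Y''\le2|\Delta u_0|_b\le(4S^2+2h^2)Y+CS^4+CS^2Y^2 .
$$

Lemma A gives $Y(0)\le Ch^2$, and $Y'(0)=0$ because $u_0$ is real.

The function $Y_*=C_*S^2\cosh3hb$ satisfies $Y_*'(0)=0$ and $Y_*''\ge(6S^2+5h^2)Y_*$. Choose first $C_*$ and then a constant $\kappa$ large. On $0\le b\le a-\kappa$, the difference $Y_*-Y$ starts positive with zero slope, and it is convex as long as it is nonnegative. It therefore stays positive, and $|U|_b<1$ persists by continuity. Since $\cosh3hb\le\cosh(3\pi/2)$,

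$$
|u|_b+|U|_b\le C(a-b)^{-2},\qquad0\le b\le a-\kappa.\tag{B5}
$$

*Step 2: a weighted $L^2$ bound.* Fix $b=a-\kappa$ and write $[u]=\sum_j\|\hat u_je^{b\xi}\|_{L^2}$. Young's inequality gives $[uv]\le[u]\,|v|_b$. Equations (A2), (B4) and (B5) then yield

$$
[U'']+[h^2\sin\varphi]\le C+Ch^2[U].
$$

Splitting the frequencies at $|\xi|=Jh$ and using Lemma A gives

$$
[U]\le Ce^{\pi J/2}h^{3/2}+(Jh)^{-2}[U'']
$$

for every $J>0$. Taking $J$ arbitrarily large, we obtain

$$
[U'']+[h^2\sin\varphi]\le C,\qquad h^2[U]\to0 .\tag{B6}
$$

The residual $R$ is a sample of $-K(1-P)(h^2d\sin\varphi)$. By (B6) and reality, this function is $O(Ke^{-b\Lambda})$ in $H^2(dz)$. This proves the first part of (B3).

The last terms in (B4) are negligible. For the first line, $[h^2\sin U]\to0$. For the second, use $(\cos U)''=-U''\sin U-U'^2\cos U$ and $[U']^2\le[U][U'']$. By Cauchy-Schwarz, the transform of $h^2(1-\cos U)$ at $\xi\ge k$ is at most $Ch^2[U][U'']e^{-b\xi}=o(e^{-b\xi})$.

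*Step 3: the limit.* Let $K\to\infty$ along any sequence on which the patterns converge. By (B5), a subsequence of the compactly supported measures $ie^{a\xi}\hat u_j\,d\xi$ converges weakly. The limits $v_j$ obey $\int e^{-s\xi}d|v_j|\le C/s^2$ for all $s\ge\kappa$. Thus $v$ has no mass on $\xi\le0$, and $|v_j|([0,\xi])\le C\xi^2$.

The remaining part $U-u=(P-1)\varphi_0$ contributes, in the same scaling, the limit $v^>_j=-2\delta_{j0}/\xi$ on $\xi>k/2$. This convergence is in $L^1(e^{-\kappa\xi}d\xi)$. In addition, $e^{a\xi}\hat{\mathsf c}\to2\xi_+$ and $e^{a\xi}\hat{\mathsf s}\to2i\xi_+$, uniformly after multiplication by $e^{-\kappa\xi}$.

By (B5) we may pass to the limit term by term in the series for $\cos U$ and $\sin U$. This gives the pointwise, locally bounded limits

$$
e^{a\xi}\left[d(\mathsf c\cos U+\mathsf s\sin U)\right]^{\wedge}\to w*\exp_*v^>,\qquad
e^{a\xi}\left[d(\mathsf s\cos U-\mathsf c\sin U)\right]^{\wedge}\to i\,w*\exp_*v^> .\tag{B7}
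$$

On the part of the band with $\xi\ge\xi_0>0$, Eq. (A2) shows that $e^{a\xi}\hat\varphi$ is bounded up to a term that is $o(1)$ in $L^2$. Hence $v$ has a density, and the limit of (A2) is (B1). Since $w_j=2\hat d_j\xi+O(\xi^3)$, we also have $v=O(\xi)$.

For uniqueness, consider the difference of two solutions divided by $\xi$. Let $N_0$ and $N_\perp$ be its sup norms on $(0,\xi_0]$, for $j=0$ and $j\ne0$ respectively. Equation (B1) gives

$$
N_\perp\le C\xi_0^2(N_0+N_\perp),\qquad N_0\le(\tfrac13+C\xi_0^2)N_0+CN_\perp .
$$

Both vanish for small $\xi_0$. Beyond $\xi_0$, (B1) is a nonsingular Volterra equation, and Gronwall's inequality applies.

*Step 4: the harmonics of $E$.* The coefficient of $e^{-ikpX}$ in $E$ is $2\pi$ times the transform of the energy density at $(j,\xi)=(-p,kp)$.

The spring term vanishes for $p\ge2$, because $2\Lambda<2k$. For $p=1$ it involves only frequencies in $[k-\Lambda,\Lambda]$. This interval has length $2\sqrt\epsilon$, so the contribution is $o(e^{-ak})$ by the bound on $e^{a\xi}\hat\varphi$ in Step 3.

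The on-site term is $O(e^{-bkp})$ by (B4)–(B6). All harmonics with $p\ge2$ together therefore contribute $O(e^{-2ak})$ to $dE/dX$. For $p=1$, at most one factor $v^>$ contributes to (B7) at $\xi=k$. The coefficient is thus

$$
2\pi e^{-ak}\left[w_{-1}(k)-\int_0^{k/2}\frac{2w_{-1}(\xi)}{k-\xi}d\xi+o(1)\right]=4\pi ke^{-ak}[\Theta+o(1)].
$$

This proves (B3). Since the limit holds along every convergent sequence of patterns, $\Theta$ is continuous and the convergence is uniform. ∎

Translating the pattern by one site to the right multiplies $\hat d_j$ and $v_j$ by $e^{-ikj}$. It therefore multiplies $\Theta$ by $e^{ik}$.

## Appendix C: The Stokes constant for three sites

We use positivity, in the spirit of Refs. [21,22]. The one-fan pattern has a negative Fourier coefficient, so we also need a quantitative bound to exclude cancellations.

**Lemma C.** *If $q=3$ and $\chi=\hat d_{-1}$ is real, nonzero and in $[-\frac12,1]$, then $\Theta/\chi>0$.*

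*Proof.* Iterate (B1) starting from $v=0$. Because $\Gamma(\xi)\le\xi^2$, the iterates are power series in $\chi$ and $\chi^*=\hat d_1$ with nonnegative coefficients, which increase with each iteration. It suffices to bound them at $\chi=1$.

At $\chi=1$ all $w_j$ coincide. Put $\xi=\pi x/3$, $\sum_jv_j\,d\xi=V(x)\,dx$ and $w_j=2\xi\,\omega(x)$. The identity $\sum_j1/\Gamma(\xi+kj)=9/\Gamma(3\xi)$ turns (B1) into

$$
V=\frac2x\left[r(x)\,\omega(x)-1\right]\quad(0<x<1),\qquad r=\frac{(\pi x/2)^2}{\sin^2(\pi x/2)},
$$

$$
\omega=1+\sum_{n\ge1}I_n,\qquad I_n(x)=\frac{(x_+*V^{*n})(x)}{n!\,x}.
$$

We claim that the iteration preserves the bound $V\le V_*=\frac52x+4x^3$ on $[0,1]$. Under this bound, for $x\le1$,

$$
I_1\le\frac{5x^2}{12}+\frac{x^4}5,\qquad
I_2\le\frac12\left(\frac{6.25\,x^4}{5!}+\frac{120\,x^6}{7!}+\frac{576\,x^8}{9!}\right)\le0.039\,x^4,
$$

$$
\sum_{n\ge3}I_n\le\sum_{n\ge3}\frac{6.5^nx^{2n}}{n!\,(2n+1)!}\le0.01\,x^4 .
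$$

Thus $\omega\le1+\frac5{12}x^2+\frac14x^4$. The product of this polynomial with $r$ is even and has nonnegative Taylor coefficients. Its $x^2$ coefficient is $(\pi^2+5)/12<\frac54$, and its value at $x=1$ is $5\pi^2/12<\frac{17}4$. Hence $r\omega\le1+\frac54x^2+2x^4$, which proves the claim. The series therefore converge absolutely for $|\chi|\le1$ to the solution of (B1).

In (B2), the subtracted integral is dominated, coefficient by coefficient, by the part $k^{-1}\int(k-\xi)v_{-1}d\xi$ of the first term. Thus $\Theta$ also has nonnegative coefficients. Translation covariance excludes a constant term and a term linear in $\chi^*$. The coefficient $\Theta_1$ of $\chi$ is at least 1.

It remains to bound the sum of all coefficients,

$$
\Theta|_{\chi=1}=\omega(2)-\int_0^1\frac{x\,\omega(x)}{2-x}dx\le\omega(2)-(2\ln2-1).
$$

The moments of $V_*$ on $[0,1]$ are $m_0=\frac94$ and $m_1=\frac{49}{30}$. They give

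$$
I_1(2)\le m_0-\tfrac12m_1<1.434,\qquad I_2(2)\le\tfrac12m_0(m_0-m_1)<0.694 .
$$

Extending the polynomial $V_*$ beyond $x=1$ gives

$$
I_3(2)\le\frac16\left(15.625\,\frac{2^6}{7!}+450\,\frac{2^8}{9!}+4320\,\frac{2^{10}}{11!}+13824\,\frac{2^{12}}{13!}\right)<0.107 .
$$

Since $I_{n+1}(2)\le m_0I_n(2)/(n+1)$, we get $\sum_{n\ge3}I_n(2)<0.214$. Therefore $\Theta|_{\chi=1}<3.342-0.386<3$.

For $\chi>0$ the lemma follows from positivity. For $-\frac12\le\chi<0$ it follows from $|\Theta-\Theta_1\chi|<2\chi^2\le\Theta_1|\chi|$. ∎

One active fan at site 0 gives $\chi=-\delta/(3-\delta)\in[-\frac12,0)$, so $M>0$. Two active fans at sites 0 and 1 give the pattern with $\chi=\delta/(3-2\delta)\in(0,1]$, translated by two sites. In that case $M=M_2e^{i\pi/3}$ with $M_2>0$. The phase of $M$ thus advances by exactly $\pm\pi/3$ at every switch.

## Appendix D: Effect of an abrupt switch

A switch changes the kink width by a finite factor. We show that it moves the kink by only $O(\epsilon^{1/2})$ sites. Let the switch occur at $t=0$ and change $\mu_-$ to $\mu$. Set $t_1=\epsilon^{-1/4}$.

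**Lemma D.** *If $\|\phi-Q_{\mu_-}(\epsilon n-y_0)\|+\|\dot\phi\|=O(\epsilon^2)$ at $t=0$, then at $t=t_1$*

$$
\|\phi-\Phi(y_0)\|+\|\dot\phi\|_{-1}=O(\epsilon^{3/2}),\qquad\|\phi-\Phi(y_0)\|_1+\|\dot\phi\|=O(\epsilon).\tag{D1}
$$

*Proof. Step 1: the continuum.* Let $\psi$ solve $\psi_{tt}+\alpha\psi_t=\psi_{xx}-\mu^2\sin\psi$ with initial data $(Q_{\mu_-},0)$. Then $\psi-\pi$ is odd in $x$. The energy is nonincreasing, and by our assumption on the jumps it starts at $4\mu(\mu_-/\mu+\mu/\mu_-)<24\mu$.

Energy dissipation gives $\zeta=\psi_t\in L^2(dx\,dt)$. This function obeys

$$
\zeta_{tt}+\alpha\zeta_t-\zeta_{xx}+\zeta=(1-\mu^2\cos\psi)\zeta .
$$

The damped Klein-Gordon propagator decays exponentially, so $\zeta,\zeta_t\to0$ in $L^2$. Thus $\psi_{xx}-\mu^2\sin\psi\to0$ in $L^2$. Multiplying by $\psi_x$ and integrating shows that $\psi_x^2-4\mu^2\sin^2(\psi/2)\to0$ uniformly.

Every local limit of translates of $\psi$ is therefore a vacuum, a kink or an antikink. The last two have energy $8\mu$, and one of them sits at the origin. Any further one would have a mirror image, which would require energy $24\mu$. Together with the boundary values, this shows that $\psi\to Q_\mu$ uniformly.

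The Pöschl-Teller operator is coercive on odd functions. This upgrades the convergence to $H^1$, and linearized stability then makes it exponential. The damped Klein-Gordon propagator gains one derivative. By induction, $\psi-Q_\mu$ and $\psi_t$ decay exponentially in every $H^s$.

*Step 2: the lattice.* Choose $q$-periodic sequences $b_n,\tilde b_n$ with $\Delta b_n=D_n(0^+)-\mu^2$ and $\Delta\tilde b_n=b_{n-1}-b_{n+1}$. Define

$$
\Psi_n=\psi+\epsilon^2b_n\sin\psi+\epsilon^3\tilde b_n\,\partial_x\sin\psi,\qquad x=\epsilon n-y_0 .
$$

When $\Psi$ is inserted into Eq. (1), the terms of order $1$ and $\epsilon$ cancel. Since $|\beta|$, $g_0$ and $1/T$ are at most $\epsilon^2$, the remainder has norm $O(\epsilon^2(1+t))$. The error $\mathsf e=\phi-\Psi$ therefore satisfies

$$
\|\ddot{\mathsf e}+\alpha\dot{\mathsf e}+L_0\mathsf e\|\le C\epsilon^2(1+t)+C\left(e^{-ct}+\epsilon^2(1+t)+\epsilon^{-1/2}\|\mathsf e\|\right)\|\mathsf e\|,
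$$

where $L_0$ is frozen at $t=0^+$ and $y=y_0$.

By (A1), $L_0\ge-C\epsilon$. For a scalar mode $\ddot s+\alpha\dot s+\lambda s=0$, the quantity $\dot s^2+(\dot s+\alpha s)^2+2\lambda s^2$ has derivative $-2\alpha\lambda s^2$. By the spectral theorem, the propagator is thus uniformly bounded for $t\le1/\epsilon$ in both norms appearing in (D1).

The initial error is $O(\epsilon^2)$ in the weaker norm. Duhamel's formula, Gronwall's inequality and a continuity argument give $\|\mathsf e\|+\|\dot{\mathsf e}\|_{-1}\le C\epsilon^2(1+t)^2$ for $t\le t_1$. In the stronger norm the initial error is $O(\epsilon)$, and Duhamel's formula preserves this bound. Finally, $\Psi(t_1)$ itself satisfies (D1), by Step 1 and Lemma A. ∎

## Appendix E: Equation of motion of the kink

We now prove Theorem 1, using a collective coordinate [23] on an approximately invariant family of states, as in Ref. [24].

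Between switches, write $\phi=\Phi(y,t)+u$ and $p=\dot\phi$, and set $Z=\|u\|_1+\|p\|$. Near the family, the implicit function theorem fixes $y$ through

$$
\langle\Phi',\alpha u+p\rangle=0.\tag{E1}
$$

Let $L=-K\Delta+D\cos\Phi$, and let $G$ denote the last two terms of Eq. (1). Then

$$
\dot u=p-\dot y\Phi'-\Phi_t,\qquad\dot p=-\alpha p-Lu+R+G+\mathcal N,
$$

where $\|\mathcal N\|\le CZ^2$ and $\Phi_t=O(1/T)$ is the derivative at fixed $y$. Differentiating (E1) and using $L\Phi'=-R'$ gives the exact equation

$$
\dot y\left[\alpha\|\Phi'\|^2-\langle\Phi'',\alpha u+p\rangle\right]
=\langle\Phi',R+G+\mathcal N-\alpha\Phi_t\rangle+\langle R',u\rangle+\langle\Phi_t',\alpha u+p\rangle.\tag{E2}
$$

Put $\varpi=\rho+|\beta|+g_0+1/T=O(\epsilon^2)$. For small $Z$, Eq. (E2) gives $|\dot y|\le C(\varpi+Z^2)$.

*Decay of the radiation.* By (E1), $|\langle\Phi',u\rangle|\le C\|p\|$. A convex combination of the two bounds in (A1), with small weight on the first, gives $\frac12\|p\|^2+\langle Lu,u\rangle\ge cZ^2$. Hence

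$$
W=\tfrac14\|p\|^2+\tfrac14\|p+\alpha u\|^2+\tfrac12\langle Lu,u\rangle
$$

is comparable to $Z^2$. Direct differentiation gives

$$
\dot W=-\tfrac\alpha2\left(\|p\|^2+\langle Lu,u\rangle\right)+O(Z\varpi+Z^3).
$$

Also $|\dot\rho/\rho|\le C/(\epsilon T)\le C\epsilon$. Thus, if $Z(t_0)$ is below a small constant independent of $K$, the decomposition persists until the next switch, and

$$
Z(t)\le C\left[Z(t_0)e^{-c(t-t_0)}+\varpi(t)\right].\tag{E3}
$$

For small $r_0$ this applies to the initial state. Each interval between switches lasts at least $cT\ge cK$. At its end we therefore have $Z\le C\epsilon^2$, with a constant independent of the earlier history. This is the hypothesis of Lemma D.

By (D1), the left side of (E1) at time $t_1$ and position $y_0$ is $O(\epsilon^{3/2})$. Hence $y(t_1)-y_0=O(\epsilon^{3/2})$ and $Z(t_1)=O(\epsilon)$, so (E3) applies again. By induction the kink persists for all times. Counting the times $NT$ as switches, we obtain the stated profile with $X_N=y(NT^-)/\epsilon$.

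*Motion of the center.* Lemma A and Riemann summation give

$$
\|\Phi'\|^2=8\mu+O(\epsilon),\qquad\langle\Phi',\Phi_t\rangle=O(\epsilon^2/T),
$$

$$
|\langle\Phi',G\rangle-4\beta\bar F|\le4g_0+O(\epsilon)(|\beta|+g_0)\qquad(t\ge t_1).
$$

Here we used $\int Q'^2dx=8$, $\int xQ'^2dx=0$ and $\int|\sin Q|\,Q'dx=4$. Our choice of $\Lambda$ ensures that

$$
\rho^2/\epsilon=C\epsilon^{-7}e^{-2a\sqrt\epsilon}\,e^{-ak}=o(A),
$$

and hence $\varpi^2/\epsilon=o(B)$. Insert (B3) and (E3) into (E2), and set $\theta=ky/\epsilon$. For $t\ge t_1$ we obtain

$$
\left|\dot\theta-f-\operatorname{Im}(Me^{-i\theta})\right|\le\frac{k\ell}{2\alpha}g_0+o(1)B+C\epsilon\,e^{-c(t-t_1)}.\tag{E4}
$$

*Comparison.* Let $\theta_+$ solve Eq. (2) with drift $f_+$ and initial value $\theta(0^-)$. Define

$$
\tilde\theta=\theta+(C\epsilon/c)e^{-c(t-t_1)}\ge\theta .
$$

Since $|M|\le CB$, Eq. (E4) shows that for large $K$ the difference $\vartheta=\tilde\theta-\theta_+$ obeys

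$$
\dot\vartheta\le B\,(C|\vartheta|-\eta/2).
$$

We have $\vartheta(t_1)=O(\epsilon^{1/2})$, because $B=O(\epsilon)$. Thus $\vartheta$ decreases at a rate of at least $\eta B/4$ while it is positive, and it cannot cross zero upwards. Since $B\ge1/T$, the integral of $B$ over the interval is at least $c$. Consequently $\theta\le\theta_+$ at the next switch. The lower bound with $f_-$ is obtained in the same way.

The flow of Eq. (2) preserves order, so these bounds extend over any number of periods. Finally, every lift $\mathcal P$ of a circle homeomorphism with rotation number $\nu$ obeys $|\mathcal P^N(\theta)-\theta-2\pi N\nu|<2\pi$. This proves Eq. (4). ∎

## Appendix F: Calculation of the topological invariant and the phase diagram

We first recall the standard Floquet argument [12–15]. Equation (5) is equivalent to

$$
\dot\psi=\frac12\begin{pmatrix}if&M\\M^*&-if\end{pmatrix}\psi .
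$$

Its monodromy $\mathcal U\in SU(1,1)$ acts on $e^{i\theta}=\psi_1/\psi_2$ as the period map of Eq. (2). The gaps are given by $|\operatorname{tr}\mathcal U|>2$. There the map has fixed points on the circle, which gives Eq. (6). This condition is open, so $\nu$ is locally constant under changes of $f$ and $M$.

For $|\operatorname{tr}\mathcal U|<2$, the map is conjugate to a rotation and $2\cos\pi\nu=\operatorname{tr}\mathcal U$. Increasing $\beta$ strictly raises the lifted map, so $\nu$ increases strictly inside the bands.

*Chern number.* Consider the Bloch bands between two gaps with labels $\nu<\nu'$, where $\psi(t+T)=e^{i\varkappa}\psi(t)$. At $\varkappa=\pi/2$ there is one simple eigenvalue for each half-integer rotation number. There are therefore $\nu'-\nu$ bands. Shifting the time origin by $t_0\in[0,T]$ makes them a bundle over the $(\varkappa,t_0)$ torus. Transport a $\varkappa$-periodic frame by time translation, as for a sliding potential [1]. The frame returns multiplied by $e^{i\varkappa}$, so the transition matrix has determinant $e^{i(\nu'-\nu)\varkappa}$. Up to orientation, the Chern number is $\nu'-\nu$.

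*Selection rule.* If the sequence shifts by $p$ sites after $T/q$, then $f(t+T/q)=f(t)$ and $M(t+T/q)=e^{ikp}M(t)$. Let $\mathcal G$ be the flow over a time $T/q$, followed by $\theta\mapsto\theta-kp$. The period map is $\mathcal G^q+2\pi p$. It is hyperbolic exactly when the Möbius map $\mathcal G$ is hyperbolic. In that case $\mathcal G$ has an integer rotation number $m$, and $\nu=p+qm$. This proves Eq. (7).

*The fan sequence.* In the frame where $M$ is positive, the propagator of a step with $j$ fans on is

$$
\mathcal U_j=\begin{pmatrix}\mathcal Z_j&\mathcal S_j\\\mathcal S_j&\mathcal Z_j^*\end{pmatrix},\qquad|\mathcal Z_j|^2=1+\mathcal S_j^2 .
$$

By Appendix C, each switch changes the frame by $\mathcal R=e^{\mp i\pi\sigma_z/6}$. Thus $\mathcal G$ is represented by $\mathcal R\,\mathcal U_2\mathcal R\,\mathcal U_1$. Using $\mathcal R\sigma_x\mathcal R=\sigma_x$, its half trace is Eq. (8).

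*Proof of Theorem 2.* Let $(\tilde\beta,\tau)$ range over a compact set. By Lemma C, $M_1$ is a fixed positive multiple of the one-fan value of $A$. Hence $\beta$ and $1/T$ are exponentially small, Theorem 1 applies, and $BT$ is bounded. Furthermore,

$$
M_2T\to0,\qquad f_2/f_1=2\sqrt{(3-\delta)/(3-2\delta)} .
$$

As $K\to\infty$ and $\eta\to0$, the period maps for $f_\pm$ therefore converge uniformly to the map with drift $f$ and $M_2=0$.

For this limiting map, put $\gamma'=\gamma\mp\pi/3$. Then

$$
\mathcal T_\pm=\sqrt{1+\mathcal S_1^2}\,\cos\gamma',\qquad
\mathcal G(\theta)=\theta+2\gamma'+2\arg\left(1+\frac{\mathcal S_1}{\mathcal Z_1}e^{-i\theta}\right),
$$

where the last term lies in $(-\pi,\pi)$. The condition $|\mathcal T_\pm|>1$ is equivalent to Eq. (9) for some $m$. The rotation number of $\mathcal G$ is then $m$, so $\nu=3m\pm1$. Hyperbolicity is stable under small perturbations. On compact subsets of the region we thus have $\nu[f_-]=\nu[f_+]=3m\pm1$ for small $\eta$ and large $K$, and Eq. (4) gives exact quantization.

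For $0<|\tilde\beta|<1$, we have $\mathcal S_1>0$ at every $\tau>0$. As $\tau$ grows, $\gamma$ runs from $0$ to $\operatorname{sgn}(\tilde\beta)\,\infty$. Every value $m\pi\pm\pi/3$ is therefore attained, and each region is nonempty. This proves (a).

Part (b) follows from Eq. (4), the continuity of the rotation number and its strict monotonicity inside the bands. At $\tilde\beta=0$ we have $\mathcal T_\pm=\frac12\cosh\tau$, and $\nu\to0$ as $\tau\to0$. This gives Eq. (10). ∎
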